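\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmdef}[thm]{Theorem \& Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\ci}{\circ}
\newcommand{\ot}{\otimes}
\newcommand{\oN}{\otimes_N}
\newcommand{\oR}{\otimes_R}
\newcommand{\oT}{\otimes_T}
\newcommand{\oB}{\otimes_B}
\newcommand{\Fi}{\varphi}
\newcommand{\ract}{\triangleleft}
\newcommand{\under}{\mbox{\rm\_}\,}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title[Galois extensions from an exchange relation]
{Galois extensions over Frobenius Hopf algebroids from an exchange relation}
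\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\'alint and Szlach\'anyi which
identifies the Galois extensions over Frobenius Hopf algebroids with the
balanced Frobenius extensions of depth 2. Both directions rest on a single
exchange relation. It holds in every module algebra, where it leads to the
Frobenius property and to the equivalence of the six Galois conditions without
any use of the antipode. For a Frobenius extension it follows at once from
depth 2, and it makes the bimodule endomorphisms a distributive double algebra.
\end{abstract}

\maketitle

\section{Introduction}

It is natural to ask whether a Galois extension can be recognized without
knowing the symmetry that acts on it. For noncommutative algebras the answer
involves the depth 2 condition, from which L. Kadison and K. Szlach\'anyi
\cite{KSz} constructed a dual pair of bialgebroids. G. B\"ohm and
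K. Szlach\'anyi \cite{BSz:D2} showed that these are Hopf algebroids if the
extension is also Frobenius. I. B\'alint and K. Szlach\'anyi then proved that an
extension is Galois over some Frobenius Hopf algebroid if and only if it is
balanced, Frobenius and of depth 2 \cite[Theorem 3.7]{BS}. Here `Galois' means
any of six equivalent conditions \cite[Theorem 3.3]{BS}, in the tradition of
Kreimer-Takeuchi \cite{KT} and Cohen-Fischman-Montgomery \cite{CFM}. In this
paper we reprove both results (see Theorems \ref{thm:Gal} and \ref{thm:main}).

In \cite{BS} the antipode is needed to compare the two canonical maps of the
coaction, to pass to the action, and to establish the Frobenius property. The
converse direction is deduced there from \cite[Subsection 8.6]{Sz} and
\cite[Corollary 4.5]{KSz}. B\"ohm \cite{B:Gal} obtains a Kreimer-Takeuchi
theorem for more general Hopf algebroids by means of entwining structures.
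Kadison \cite{K} gives a direct proof of the analogous characterization for
finite bialgebroids (see also \cite[Theorem 3.24]{B:HB}), in which neither the
Frobenius property nor a Hopf algebroid structure has to be produced.

Our proof is organized around the exchange relation \eqref{eq:E}. In one
direction it shows that any preimage of the integral under the canonical map is
a Frobenius dual basis. The invertibility statements are then consequences of
the Frobenius property and need no separate computation. In the other direction
the same relation gives a distributive law, the dual basis equations are special
cases of distributivity, and half of the axioms follow by symmetry. As in
\cite{BS}, Frobenius Hopf algebroids are presented by the double algebras of
\cite{Sz}. Apart from this language, recalled below, we quote only standard facts
on Frobenius homomorphisms and comodules. No result on Galois or depth 2
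extensions is used.

\subsection{Frobenius extensions and depth 2}

All algebras and maps are over a commutative ring $\Bbbk$. Sums over repeated
indices and over dual bases are suppressed, and fgp stands for finitely generated
projective.

An extension $N\subset M$ is \emph{Frobenius} if there is an $N$-$N$-bimodule map
$\psi:M\to N$ with a \emph{dual basis}, i.e., an element $f\ot g\in M\oN M$
such that
\[
f\psi(gm)=m=\psi(mf)g\,,\qquad m\in M\,.
\]
Then $M_N$ and $_NM$ are fgp and the dual basis is central,
\begin{equation}\label{eq:central}
mf\ot g=f\ot gm\,.
\end{equation}
Moreover, for every right $N$-module $Y$ we have the bijection
\begin{equation}\label{eq:Frob}
\Hom(M_N,Y_N)\to Y\oN M\,,\quad \kappa\mapsto\kappa(f)\ot g\,,
\quad\text{with inverse}\quad y\ot m\mapsto y\,\psi(m\under)\,.
\end{equation}

The extension is \emph{right D2} if $M\oN M$ is a direct summand of some $M^n$ as
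an $M$-$N$-bimodule, and \emph{left D2} if the same holds for
$N$-$M$-bimodules. It is of \emph{depth 2} if it is both. The module $M_N$ is
\emph{balanced} if every additive endomorphism of $M$ commuting with $\End(M_N)$
is right multiplication by an element of $N$.

\subsection{Distributive double algebras}

Let $A$ carry two algebra structures, the vertical one $V=\bra A,\ci,e\ket$ and
the horizontal one $H=\bra A,\star,i\ket$. Let $L,R,B,T$ be the images of the maps
\[
\Fi_L(a)=a\star e\,,\quad \Fi_R(a)=e\star a\,,\quad
\Fi_B(a)=a\ci i\,,\quad \Fi_T(a)=i\ci a\,.
\]
Reversing both products gives a structure $A^\rot$ in which $L$ is interchanged
with $R$ and $B$ with $T$. One calls $A$ a \emph{double algebra} if the rules
\begin{equation}\label{eq:A}
\begin{aligned}
a\ci r&=a\star\Fi_T(r)\,,\qquad & a\star t&=a\ci\Fi_R(t)\,,\\
r\ci a&=a\star\Fi_B(r)\,,\qquad & a\star b&=\Fi_R(b)\ci a
\end{aligned}
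\qquad(a\in A,\ r\in R,\ t\in T,\ b\in B)
\end{equation}
hold both in $A$ and in $A^\rot$. These are the eight axioms of \cite{Sz}. They
imply that $L,R\subset V$ and $B,T\subset H$ are subalgebras, that each $\Fi_X$
is an $X$-$X$-bimodule map, and that $\Fi_T:R\to T$ and $\Fi_B:R^\op\to B$ are
algebra isomorphisms, both inverted by $\Fi_R$ \cite[Lemmas 2.1, 2.2]{Sz}.

A double algebra is a \emph{distributive double algebra} (DDA) if the following
holds both in $A$ and in $A^\rot$. The maps $\Fi_T:H\to T$ and $\Fi_R:V\to R$ are
Frobenius homomorphisms, and their dual bases $u^k\oT v^k$ and $x^j\oR y^j$ obey
\begin{align}
(a\star a')\ci h&=(a\ci u^k)\star(a'\ci(v^k\star h))
 =(a\ci(h\star u^k))\star(a'\ci v^k)\,,\label{eq:DT}\\
(a\ci a')\star h&=(a\star x^j)\ci(a'\star(y^j\ci h))
 =(a\star(h\ci x^j))\ci(a'\star y^j)\,.\label{eq:DR}
\end{align}
The second equality in each line is an instance of \eqref{eq:central}. We write
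both because they make the Frobenius condition redundant.

\begin{lem}\label{lem:redundant}
In a double algebra, finite families $u^k,v^k$ satisfying \eqref{eq:DT} form a
dual basis of $\Fi_T$, and finite families $x^j,y^j$ satisfying \eqref{eq:DR}
form a dual basis of $\Fi_R$.
\end{lem}
\begin{proof}
Put $(a,a')=(e,i)$ in the middle term of \eqref{eq:DT} and $(a,a')=(i,e)$ in the
last one. This gives $h=u^k\star\Fi_T(v^k\star h)$ and
$h=\Fi_T(h\star u^k)\star v^k$. For \eqref{eq:DR} interchange the two products.
\end{proof}

Let $u_k\oB v_k$ be the dual basis of $\Fi_B$. We use the coproducts
\[
\Delta_T(h)=h\star u^k\oT v^k,\quad \Delta_B(h)=h\star u_k\oB v_k,\quad
\Delta_R(h)=h^{[1]}\oR h^{[2]}=h\ci x^j\oR y^j .
\]
By \cite[Theorem 7.4]{Sz}, the \emph{Frobenius Hopf algebroids}, i.e., the Hopf
algebroids in the sense of \cite{BSz:Hgd} with a Frobenius integral, are exactly
the vertical algebras $V$ of DDA's. The integral is $i$, the right bialgebroid is
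$\bra V,T,\Fi_R,\Fi_L,\Delta_T,\Fi_T\ket$ and the left one is
$\bra V,B,\Fi_L,\Fi_R,\Delta_B,\Fi_B\ket$. The Galois conditions of \cite{BS} are
formulated in this presentation, and we use the theorem only to translate.

\section{Module algebras over DDA's}

Throughout this section $A$ is a DDA.

\subsection{Actions and coactions}

A right $H$-module $X$ is an $R$-$R$-bimodule by
$r\cdot p\cdot r'=p\ract(\Fi_B(r)\star\Fi_T(r'))$. The $H$-modules form a
monoidal category with product $\oR$, on which $H$ acts through $\Delta_R$, and
with the right ideal $R\subset H$ as unit.

A right \emph{$V$-comodule} is a right $B\ot T$-module $X$ with $B\ot T$-linear
coactions $\delta^X:X\to X\oT A$ and $\delta_X:X\to X\oB A$ of the corings
$\bra A,\Delta_T,\Fi_T\ket$ and $\bra A,\Delta_B,\Fi_B\ket$, each of which is
colinear with respect to the other. Comodules also form a monoidal category
\cite{B:Gal}. Writing $\delta(p)=p^0\ot p^1$ for either coaction, the product is
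$X\oR Y$ with $\delta(p\ot q)=(p^0\ot q^0)\ot p^1\ci q^1$, and the unit is $R$
with $\delta(r)=e\ot r$. The following dictionary is that of
\cite[Section 2]{BS}. We include a proof for completeness.

\begin{lem}\label{lem:dict}
The formulas $\delta^X(p)=(p\ract u^k)\oT v^k$ and
$\delta_X(p)=(p\ract u_k)\oB v_k$ identify right $H$-modules with right
$V$-comodules as monoidal categories. An element $n$ is coinvariant,
$\delta^X(n)=n\ot e$, iff $n\ract h=n\ract\Fi_T\Fi_R(h)$ for all $h\in H$.
\end{lem}
\begin{proof}
By \eqref{eq:Frob}, a $T$-linear map $\delta^X$ amounts to an operation
$p\ract h=p^0\cdot\Fi_T(p^1\star h)$. The counit law says that $p\ract i=p$ and,
by \eqref{eq:central}, coassociativity says that $\ract$ is associative. The
statement on coinvariants is now clear. Since $\delta^X$ is injective, the action
is determined by the identity
\begin{equation}\label{eq:lin}
\delta^X(p\ract h)=\delta^X(p)\star h\,,
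\end{equation}
which is again \eqref{eq:central}. In the same way $\delta_X$ amounts to an
action $\ract'$. Colinearity of $\delta^X$ with respect to $\delta_X$ means that
$\delta^X(p\ract' h)=\delta^X(p)\star h$, i.e., that $\ract'=\ract$, and the other
colinearity condition means the same. Finally, \eqref{eq:DR} and \eqref{eq:lin}
give $\delta(p\ot q)\star h=\delta((p\ract h^{[1]})\ot(q\ract h^{[2]}))$, and
$\delta(r)\star h=\delta(r\star h)$ for $r\in R$. So products and units
correspond.
\end{proof}

A $V$-comodule algebra is therefore the same as an \emph{$H$-module algebra}.
This is an algebra $M$ with a right $H$-action and an algebra map $\eta:R\to M$
such that
\begin{gather}
m\ract\Fi_T(r)=m\eta(r)\,,\qquad m\ract\Fi_B(r)=\eta(r)m\,,\qquad
1\ract h=\eta\Fi_R(h)\,,\label{eq:unit}\\
pq\ract h=(p\ract(h\ci x^j))(q\ract y^j)=(p\ract x^j)(q\ract(y^j\ci h))\,.
\label{eq:Leib}
\end{gather}
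Here and below $pq\ract h$ means $(pq)\ract h$. Note that
$m\ract\Fi_T\Fi_R(h)=m(1\ract h)$ and $m\ract\Fi_B\Fi_R(h)=(1\ract h)m$.

\subsection{Invariants}

For a module algebra $M$ put
\[
N=M^H=\{n\in M\mid n\ract h=n(1\ract h),\ h\in H\}\,,\qquad \psi(m)=m\ract e\,.
\]
The next lemma is proved as for Hopf algebras \cite[Section 8.3]{Mo}.

\begin{lem}\label{lem:inv}
We have $N=\{n\in M\mid n\ract h=(1\ract h)n,\ h\in H\}$. This is a subalgebra,
$H$ acts by $N$-$N$-bimodule maps, $\psi(M)\subset N$, and $M_N$ is balanced.
\end{lem}
\begin{proof}
Taking $h=\Fi_B(r)$ in the first description of $N$, or $h=\Fi_T(r)$ in the
second, shows that $n$ commutes with $\eta(R)$. So the two descriptions agree. By
\eqref{eq:Leib},
\[
nm\ract h=n(1\ract h^{[1]})(m\ract h^{[2]})=n(m\ract h)\,,
\]
and likewise $mn\ract h=(m\ract h)n$. In particular $N$ is a subalgebra. By
\eqref{eq:A} we have $e\star h=e\ci\Fi_R(h)=e\star\Fi_T\Fi_R(h)$, hence
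$\psi(m)\in N$. If $F$ commutes with $\End(M_N)$ then it commutes with left
multiplications, so $F(m)=mF(1)$. It also commutes with $\under\ract h$, so
$F(1)\ract h=(1\ract h)F(1)$ and $F(1)\in N$.
\end{proof}

Reversing $\ci$ alone gives another DDA, with the same $H$ and with $B$ and $T$
interchanged. Over it $M^\op$ is a module algebra with the same action and, by
the Lemma, with the same invariants. We call this the \emph{mirror symmetry}.

\subsection{The exchange relation}

\begin{lem}\label{lem:E}
In every $H$-module algebra $M$, for $p,q\in M$ and $a\in A$,
\begin{equation}\label{eq:E}
(p\ract a)\,q=p(q\ract u^k)\ract(a\ci v^k)\,.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:central}, $\Delta_R(a\ci v^k)=a\ci x^j\oR y^j\ci v^k$. So by
\eqref{eq:Leib} the right hand side is
\[
(p\ract(a\ci x^j))\,\bigl(q\ract(u^k\star(y^j\ci v^k))\bigr)\,.
\]
Substituting $(e,y^j,i)$ for $(a,a',h)$ in \eqref{eq:DT} gives
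$u^k\star(y^j\ci v^k)=\Fi_B\Fi_R(y^j)$. The expression is therefore
$(p\ract(a\ci x^j))(1\ract y^j)\,q=(p\ract a)\,q$.
\end{proof}

\begin{rmk}
For a Hopf algebra the counterpart of \eqref{eq:E} is the familiar formula
$(p\ract h)q=p(q\ract S^{-1}(h_{(2)}))\ract h_{(1)}$. The special case of
distributivity used in the proof is one of the identities in
\cite[Lemma 4.1]{Sz}. The name is borrowed from planar algebras \cite{La}.
\end{rmk}

\section{Galois extensions}

\subsection{The canonical maps}

Let $M$ be a module algebra over the DDA $A$ and let $N=M^H$. The two coactions
and the action give rise to the maps
\begin{alignat*}{2}
\gamma^M&:M\oN M\to M\oT A\,,&\qquad p\ot q&\mapsto p(q\ract u^k)\ot v^k\,,\\
\gamma_M&:M\oN M\to M\oB A\,,& p\ot q&\mapsto (p\ract u_k)q\ot v_k\,,\\
\Gamma^M&:M\oR A\to\End(M_N)\,,& m\ot h&\mapsto m(\under\ract h)\,,\\
\Gamma_M&:A\oR M\to\End({}_NM)\,,& h\ot m&\mapsto(\under\ract h)m\,.
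\end{alignat*}
The subalgebra $R$ acts on $A$ by vertical multiplication. Mirror symmetry
interchanges $\gamma^M$ with $\gamma_M$ and $\Gamma^M$ with $\Gamma_M$. Put
\[
K=\{\kappa:A\to M\text{ linear}\mid
\kappa(h\ci r)=\kappa(h)\eta(r),\ h\in A,\ r\in R\}\,.
\]
By \eqref{eq:A} and \eqref{eq:unit}, $K$ is both $\Hom(A_T,M_T)$ and
$\Hom(A_R,M_R)$. So \eqref{eq:Frob} provides two bijections
\begin{equation}\label{eq:K}
K\to M\oT A\,,\quad\kappa\mapsto\kappa(u^k)\ot v^k\,,\qquad\qquad
K\to M\oR A\,,\quad\kappa\mapsto\kappa(x^j)\ot y^j\,.
\end{equation}
Let $\sigma:M\oT A\to M\oR A$ be the resulting bijection.

\begin{lem}\label{lem:sigma}
We have $\sigma(1\ot i)=1\ot i$ and
$\Gamma^M\sigma\gamma^M(p\ot q)=p\,\psi(q\under)$.
\end{lem}
\begin{proof}
Both maps in \eqref{eq:K} send the element
$h\mapsto 1\ract\Fi_T(h)=\eta\Fi_R(i\ci h)$ of $K$ to $1\ot i$. They send
$h\mapsto p(q\ract h)$ to $\gamma^M(p\ot q)$ and to $p(q\ract x^j)\ot y^j$,
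respectively. By \eqref{eq:Leib}, $p(q\ract x^j)(m\ract y^j)=p\,\psi(qm)$.
\end{proof}

Starting from a preimage of the integral, as we do next, is the classical device
of \cite{KT} and \cite[Theorem 8.3.1]{Mo}. The exchange relation supplies the
second dual basis equation.

\begin{pro}\label{pro:Frob}
Suppose that $\gamma^M(f\ot g)=1\ot i$ for some $f\ot g\in M\oN M$. Then $\psi$
is a Frobenius homomorphism with dual basis $f\ot g$, and $\gamma^M$ and
$\Gamma^M$ are bijective.
\end{pro}
\begin{proof}
By Lemma \ref{lem:sigma}, $f\psi(g\under)=\Gamma^M(1\ot i)=\id_M$. For $a=e$ the
relation \eqref{eq:E} says that the action $M\oT A\to M$ sends $\gamma^M(p\ot q)$
to $\psi(p)q$. Since $\gamma^M(mf\ot g)=m\ot i$, we get $\psi(mf)g=m\ract i=m$.
Thus $\psi$ is Frobenius.

Now $\Gamma^M\sigma\gamma^M$ is bijective, being the inverse of \eqref{eq:Frob}
for $Y=M$. Hence $\gamma^M$ is injective. It is surjective because
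$\gamma^M(mf\ot(g\ract h))=m\ot h$ by \eqref{eq:lin}. So $\Gamma^M$ is bijective,
too.
\end{proof}

\subsection{Equivalent forms of the Galois property}

\begin{thmdef}[{\cite[Theorem 3.3]{BS}}]\label{thm:Gal}
For a module algebra $M$ over a DDA $A$, with invariants $N$, the following are
equivalent.

\smallskip
\begin{tabular}{llll}
(1)&$\gamma^M$ is surjective.&(2)&$\gamma_M$ is surjective.\\
(3)&$\gamma^M$ is bijective.&(4)&$\gamma_M$ is bijective.\\
(5)&$\Gamma^M$ is bijective and $M_N$ is fgp.&
(6)&$\Gamma_M$ is bijective and $_NM$ is fgp.
\end{tabular}

\smallskip\noindent
If they hold, $N\subset M$ is said to be $V$-Galois, or $A$-Galois.
\end{thmdef}
\begin{proof}
$(1)\Leftrightarrow(3)$ and $(1)\Rightarrow(5)$ follow from Proposition
\ref{pro:Frob}.

$(6)\Rightarrow(1)$: This is the duality argument of \cite{BS}, written in
elements. Let $\kappa\in K$. Composing $\Gamma_M^{-1}$ with
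$h\ot m\mapsto\kappa(h)m$ gives a right $M$-linear map $\chi:\End({}_NM)\to M$
such that $\chi(\under\ract h)=\kappa(h)$. Choose $m_s\in M$ and
$\lambda_s\in\Hom({}_NM,{}_NN)$ with $m=\lambda_s(m)m_s$ for all $m$. Then
$\under\ract h=\lambda_s(\under)(m_s\ract h)$, so
$\kappa(h)=\chi(\lambda_s)(m_s\ract h)$. Therefore
$\kappa(u^k)\ot v^k=\gamma^M(\chi(\lambda_s)\ot m_s)$, and $\gamma^M$ is
surjective by \eqref{eq:K}.

Mirror symmetry yields $(2)\Leftrightarrow(4)$, $(2)\Rightarrow(6)$ and
$(5)\Rightarrow(2)$, which closes the circle.
\end{proof}

\subsection{The double algebra of a Frobenius extension}

We now start from a Frobenius extension $N\subset M$ with Frobenius homomorphism
$\psi$ and dual basis $f\ot g$. A second copy of the dual basis is written
$f'\ot g'$. Let $A=\End({}_NM_N)$ act on $M$ from the right. Put $i=\id_M$,
$e=\psi$ and
\begin{equation}\label{eq:prod}
\begin{aligned}
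m\ract(a\star a')&=(m\ract a)\ract a'\,,\\
m\ract(a\ci a')&=(mf\ract a)(g\ract a')=(f\ract a)(gm\ract a')\,.
\end{aligned}
\end{equation}
The two expressions for $a\ci a'$ agree by \eqref{eq:central}. They show that it
is a bimodule map and that $e$ is a unit for $\ci$. Both bracketings of
$a\ci a'\ci a''$ send $m$ to $(f'\ract a)(g'mf\ract a')(g\ract a'')$, so $\ci$ is
associative. This structure and the map $S$ below are known from \cite{BSz:D2}
and, in the equivalent form on $(M\oN M)^N$, from \cite[Subsection 8.5]{Sz}. The
formula for $\ci$ is also the left distributivity rule of \cite[Section 5]{BS}.

By \eqref{eq:Frob} and its left handed version, both $a\mapsto(f\ract a)\ot g$
and $a\mapsto f\ot(g\ract a)$ are bijections from $A$ onto the $N$-central
elements of $M\oN M$. So there is a unique linear bijection $S:A\to A$ with
\begin{equation}\label{eq:S}
f\ot(g\ract a)=(f\ract Sa)\ot g\,.
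\end{equation}

\begin{lem}\label{lem:DA}
The map $S$ is an isomorphism $A\to A^\rot$, and $A$ is a double algebra. There
is an algebra map $\eta:R\to M$ satisfying \eqref{eq:unit}.
\end{lem}
\begin{proof}
Using \eqref{eq:S} twice,
\[
f\ot(g\ract(a\star a'))=(f\ract Sa)\ot(g\ract a')=(f\ract(Sa'\star Sa))\ot g\,.
\]
Using \eqref{eq:central}, then \eqref{eq:S} twice, then \eqref{eq:central} again,
\begin{align*}
f\ot(g\ract(a\ci a'))&=f'f\ot(g\ract a)(g'\ract a')
 =(f'\ract Sa')(f\ract Sa)\ot gg'\\
&=(f\ract(Sa'\ci Sa))\ot g\,.
\end{align*}
Here \eqref{eq:S} may be applied to $f'\ot(g'\ract a')$ because
$f\ot(g\ract a)$ is $N$-central. So $S$ reverses both products, and it suffices
to check \eqref{eq:A} in $A$.

For $c$ in the centralizer $C$ of $N$ in $M$ define $r_c,t_c,b_c\in A$ by
$m\ract r_c=\psi(m)c$, $m\ract t_c=mc$ and $m\ract b_c=cm$. Then \eqref{eq:prod}
gives
\begin{gather}
a\ci r_c=a\star t_c\,,\qquad r_c\ci a=a\star b_c\,,\label{eq:corner}\\
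\Fi_R(a)=r_{1\ract a}\,,\qquad \Fi_T(a)=t_{f(g\ract a)}\,,\qquad
\Fi_B(a)=b_{(f\ract a)g}\,.\notag
\end{gather}
Putting $a=i$ and $a=e$ in \eqref{eq:corner} we find $\Fi_T(r_c)=t_c$,
$\Fi_B(r_c)=b_c$ and $\Fi_R(t_c)=\Fi_R(b_c)=r_c$. Hence $R$, $T$, $B$ consist of
the elements $r_c$, $t_c$, $b_c$, respectively, and \eqref{eq:corner} is
\eqref{eq:A}. Since $r_c$ determines $t_c$, and thus $c$, we can set
$\eta(r_c)=c$. This is an algebra map because $r_1=e$ and
$r_c\ci r_{c'}=r_c\star t_{c'}=r_{cc'}$. It satisfies \eqref{eq:unit} by the
formulas just obtained.
\end{proof}

For the next result compare \cite[Subsection 8.6]{Sz}. The depth 2 condition
enters through a quasibasis in the sense of \cite{KSz} and, as in \cite{K}, one
side is enough.

\begin{pro}\label{pro:DDA}
If the Frobenius extension $N\subset M$ is right D2, then $A$ is a DDA and $M$ is
a module algebra over it.
\end{pro}
\begin{proof}
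Choose $M$-$N$-bimodule maps $\alpha_k:M\oN M\to M$ and $\beta_k:M\to M\oN M$
with $\sum_k\beta_k\alpha_k=\id$. Put $u^k=\alpha_k(1\ot\under)\in A$. The
element $\beta_k(1)$ is $N$-central, so it equals $f\ot(g\ract v^k)$ for some
$v^k\in A$. Thus
\begin{equation}\label{eq:Q}
p\ot q=p(q\ract u^k)f\ot(g\ract v^k)\,,\qquad p,q\in M\,.
\end{equation}

\emph{The law \eqref{eq:DT}.} Act with $a'$ on the first factor of \eqref{eq:Q}
and with $h$ on the second, and multiply. The result is the exchange relation, in
the form
\[
(p\ract a')(q\ract h)=p(q\ract u^k)\ract(a'\ci(v^k\star h))\,.
\]
By definition $m\ract((a\star a')\ci h)=(p\ract a')(g\ract h)$ with
$p=mf\ract a$. Applying the relation with $q=g$, and then with $g\ract h$ and $i$
in place of $q$ and $h$, we see that this equals both
\[
(m\ract(a\ci u^k))\ract(a'\ci(v^k\star h))\quad\text{and}\quad
(m\ract(a\ci(h\star u^k)))\ract(a'\ci v^k)\,.
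\]
This is \eqref{eq:DT}.

\emph{The laws \eqref{eq:Leib} and \eqref{eq:DR}.} Put $x^j=u^j$ and $y^j=Sv^j$.
By \eqref{eq:Q} and \eqref{eq:S}, $1\ot p=(p\ract x^j)(f\ract y^j)\ot g$.
Applying $m\ot m'\mapsto m\psi(m'q)$ gives $\psi(pq)=(p\ract x^j)(q\ract y^j)$.
Therefore, by \eqref{eq:prod},
\begin{align*}
(p\ract(h\ci x^j))(q\ract y^j)&=(f\ract h)\,\psi(gpq)=pq\ract h\,,\\
(p\ract x^j)(q\ract(y^j\ci h))&=\psi(pqf)\,(g\ract h)=pq\ract h\,.
\end{align*}
This is \eqref{eq:Leib}. For $p=mf\ract a$ and $q=g\ract a'$ it becomes
\eqref{eq:DR}, evaluated on $m$.

By Lemma \ref{lem:redundant}, $\Fi_T$ and $\Fi_R$ are Frobenius homomorphisms
with dual bases $u^k\ot v^k$ and $x^j\ot y^j$. By Lemma \ref{lem:DA} the same
conditions hold in $A^\rot\cong A$. So $A$ is a DDA, and $M$ satisfies
\eqref{eq:unit} and \eqref{eq:Leib}.
\end{proof}

\subsection{The characterization theorem}

\begin{thm}[{\cite[Theorem 3.7]{BS}}]\label{thm:main}
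Let $N\subset M$ be an extension of algebras. The following are equivalent.
\begin{enumerate}
\item Some Frobenius Hopf algebroid $V$ coacts on $M$ so that $N\subset M$ is
$V$-Galois.
\item $N\subset M$ is a Frobenius extension of depth 2 and $M_N$ is balanced.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: By Lemma \ref{lem:dict}, $M$ is a module algebra over the
DDA of $V$ and $N=M^H$. The extension is Frobenius by Proposition
\ref{pro:Frob} and $M_N$ is balanced by Lemma \ref{lem:inv}. The map $\gamma^M$
is an isomorphism of $M$-$N$-bimodules from $M\oN M$ to $({}_MM_N)\oT A$. The
latter is a direct summand of some $M^n$ because $_TA$ is fgp. So the extension
is right D2, and it is left D2 by mirror symmetry.

$(2)\Rightarrow(1)$: By Proposition \ref{pro:DDA}, $M$ is a module algebra over
the DDA $A=\End({}_NM_N)$. By Lemma \ref{lem:dict} it is thus a comodule algebra
over the Frobenius Hopf algebroid $V$, with coinvariants $M^H$. Clearly
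$N\subset M^H$. If $n\in M^H$ then $\psi(mn)=\psi(m)n$ by Lemma \ref{lem:inv}, so
right multiplication by $n$ commutes with all the maps $p\,\psi(q\under)$. These
span $\End(M_N)$ by \eqref{eq:Frob}, and $M_N$ is balanced, so $n\in N$. Hence
$N=M^H$. Finally, by \eqref{eq:prod},
\[
\gamma^M(f\ot g)=f(g\ract u^k)\oT v^k=(1\ract\Fi_T(u^k))\oT v^k=1\oT i\,,
\]
and $\gamma^M$ is bijective by Proposition \ref{pro:Frob}.
\end{proof}

\end{document}
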